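\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\begin{document}
\title[Neighbourhoods in ortho-Grassmann graphs]
{Automorphisms and neighbourhoods of vertices in ortho-Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a complex Hilbert space $H$ of dimension at least $3$ and the ortho-Grassmann graph
$\Gamma^{\perp}_{k}(H)$, in which two $k$-dimensional subspaces are joined when they are compatible
and meet in dimension $k-1$.
Pankov, Petelczyc and \.Zynel proved that, unless $\dim H=2k=4$, all automorphisms of this graph come from
unitary and anti-unitary operators and, for $\dim H=2k$, the orthocomplementary map.
We give a short proof of this theorem.
The neighbours of a vertex $X$ form a table whose rows are indexed by the rays of $X$.
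Up to orthocomplementation, an automorphism sends rows to rows, and in this way it acts on the rays of $H$.
The only result quoted is Uhlhorn's theorem; neither Chow's theorem nor geodesics are needed.
The same argument applies to subspaces of infinite dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction}

Uhlhorn's theorem \cite{Uhlhorn} says that the symmetries of the orthogonality relation between rays
($1$-dimensional subspaces) of a complex Hilbert space $H$, $\dim H\ge 3$,
come from unitary and anti-unitary operators.
One counterpart of this relation for $k$-dimensional subspaces is {\it ortho-adjacency}:
two subspaces have a common hyperplane, and its orthogonal complements in them are orthogonal rays.
The graph of this relation is the {\it ortho-Grassmann graph}.

Its automorphisms were determined by Pankov, Petelczyc and \.Zynel \cite{PPZ}
in all cases but $\dim H=2k=4$ (Theorem \ref{theorem-main} below).
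Earlier results, stated for spaces with a form, are due to Havlicek \cite{H} for $k=2$
and to Pra\.zmowski and \.Zynel \cite{PZ} for spaces of dimension other than $2k$.
The proof in \cite{PPZ} has three stages.
An analysis of geodesics of length two shows that an automorphism preserves the usual adjacency of subspaces.
Chow's theorem \cite{Chow} then supplies a semi-linear map.
Finally, a description of compatibility by means of geodesics shows that this map preserves orthogonality.
For $\dim H>2k$ the first stage can be replaced by a short argument with cliques \cite{Pankov}.
Pankov and Tyc \cite{PT} later treated subspaces of infinite dimension and codimension.
They repeat the first stage, quote a theorem on the images of stars and tops under adjacency preserving bijections,
and glue together operators defined on the tops.

We pass from the graph directly to the rays.
The neighbours of a vertex $X$ are obtained by removing a ray of $X$ and adding a ray of $X^{\perp}$,
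so they form a table, and the edges between them can be read off from a block-diagonal matrix (Section 3).
It follows that an automorphism, composed with the orthocomplementary map if necessary,
sends rows to rows. Since rows are indexed by rays, we get a transformation of rays,
and one application of Uhlhorn's theorem finishes the proof (Section 4).
Uhlhorn's theorem is the case $k=1$, which is also taken as known in \cite{PPZ}; nothing else is quoted.
In Section 5 we obtain the theorem of \cite{PT} in the same way.

Several ingredients have been used before.
The idea of counting the common neighbours of three vertices, and the values in Lemma \ref{lemma-count},
come from \cite[Section 4]{PPZ}; the table reduces their computation to a few lines.
Sizes of cliques are compared for $\dim H>2k$ in \cite{Pankov,PZ}.
Rows and columns are a familiar tool for the automorphisms of Johnson graphs \cite{Ganesan,RD},
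where, unlike here, they are cliques.
Gluing local maps along paths before applying Uhlhorn's theorem is the last step of \cite{PT}.
What is new is that the rows alone provide the local maps and force them to agree,
so the Grassmann graph never has to be reconstructed.

\section{Main result}

Throughout, $H$ is a complex Hilbert space with $\dim H\ge 3$, possibly infinite-dimensional,
and $k$ is an integer with $0<k<\dim H$.
We write ${\mathcal G}_{k}(A)$ for the set of $k$-dimensional subspaces of a closed subspace $A\subset H$
and $\pi_A$ for the orthogonal projection onto $A$.
The sign $\oplus$ stands for an orthogonal sum, and
$$A\ominus B=A\cap B^{\perp}$$
whether or not $B$ is contained in $A$.

Subspaces $X,Y\in{\mathcal G}_{k}(H)$ are {\it adjacent} if $\dim (X\cap Y)=k-1$,
and {\it compatible} if $\pi_X$ and $\pi_Y$ commute.
When both conditions hold, we call them {\it ortho-adjacent} and write $X\sim Y$.
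Since commuting projections can be diagonalised simultaneously, $X\sim Y$ is equivalent to each of the following:
\begin{enumerate}
\item[$\bullet$] $X=S\oplus P$ and $Y=S\oplus Q$ for a subspace $S$ and orthogonal rays $P,Q$;
\item[$\bullet$] $\pi_X$ and $\pi_Y$ commute and $\pi_X-\pi_Y$ has rank $2$.
\end{enumerate}
The {\it ortho-Grassmann graph} $\Gamma^{\perp}_{k}(H)$ has ${\mathcal G}_{k}(H)$ as its set of vertices
and the ortho-adjacent pairs as its edges.
For $k=1$ the edges are the pairs of orthogonal rays.

\begin{theorem}[Uhlhorn \cite{Uhlhorn}]\label{theorem-U}
Let $g$ be a bijection of ${\mathcal G}_{1}(H)$ such that $g$ and $g^{-1}$ send orthogonal rays to orthogonal rays.
Then there is a unitary or anti-unitary operator $U$ on $H$ with $g(P)=U(P)$ for every ray $P$.
\end{theorem}

We deduce from it the main theorem of \cite{PPZ}.

\begin{theorem}[Pankov, Petelczyc, \.Zynel \cite{PPZ}]\label{theorem-main}
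Let $f$ be an automorphism of $\Gamma^{\perp}_{k}(H)$, where $(\dim H,k)\ne(4,2)$.
Then there is a unitary or anti-unitary operator $U$ on $H$ such that either
\begin{enumerate}
\item[{\rm (1)}] $f(X)=U(X)$ for all $X\in{\mathcal G}_{k}(H)$, or
\item[{\rm (2)}] $\dim H=2k$ and $f(X)=U(X)^{\perp}$ for all $X\in{\mathcal G}_{k}(H)$.
\end{enumerate}
\end{theorem}

\begin{rem}{\rm
The exception is necessary, as observed in \cite{PPZ}.
For $\dim H=2k=4$ the vertices $X$ and $X^{\perp}$ have the same neighbours,
so the transposition of just these two vertices is an automorphism.
}\end{rem}

If $\dim H=n<2k$, we replace $f$ by the automorphism $X\mapsto f(X^{\perp})^{\perp}$ of
$\Gamma^{\perp}_{n-k}(H)$. Nothing is lost, because $U(X^{\perp})=U(X)^{\perp}$
for unitary and anti-unitary $U$.
The case $k=1$ is Theorem \ref{theorem-U}.
As the pair $(4,2)$ is excluded, we may therefore assume in Sections 3 and 4 that
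$$k\ge 2,\qquad \dim H\ge 2k,\qquad \dim H\ge k+3.$$

\section{Neighbourhoods and paths in ortho-Grassmann graphs}

\subsection{Rows and columns}
The set ${\mathcal N}(X)$ of neighbours of a vertex $X$ consists of the subspaces
$$X(P,Q)=(X\ominus P)\oplus Q,\qquad P\in{\mathcal G}_{1}(X),\quad Q\in{\mathcal G}_{1}(X^{\perp}).$$
A neighbour $Y$ determines its coordinates: $P=X\ominus Y$ and $Q=Y\ominus X$.
We regard ${\mathcal N}(X)$ as a table with {\it rows} indexed by $P$ and {\it columns} indexed by $Q$.
Since $X\cap X(P,Q)=X\ominus P$, for $Y,Z\in{\mathcal N}(X)$ we have
\begin{equation}\label{eq-row}
Y,Z\mbox{ lie in one row of }{\mathcal N}(X)\iff X\cap Y\subset Z.
\end{equation}
Two elements of the table are {\it aligned} if they lie in one row or in one column.
An element aligned with two distinct elements of a row belongs to that row, and likewise for columns.
Hence the rows and the columns are precisely the maximal sets of mutually aligned elements.

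\begin{lemma}\label{lemma-table}
We have $X(P,Q)\sim X(P',Q')$ if and only if
$$P=P',\ Q\perp Q'\qquad\mbox{or}\qquad P\perp P',\ Q=Q'.$$
\end{lemma}

\begin{proof}
With respect to $H=X\oplus X^{\perp}$, the projections onto these subspaces are
$$\begin{pmatrix}{\rm Id}-\pi_P&0\\0&\pi_Q\end{pmatrix}\quad\mbox{and}\quad
\begin{pmatrix}{\rm Id}-\pi_{P'}&0\\0&\pi_{Q'}\end{pmatrix}.$$
The projections onto two distinct rays differ by an operator of rank $2$,
and they commute exactly when the rays are orthogonal.
So the difference of the two matrices has rank $2$ if and only if exactly one of the equalities
$P=P'$, $Q=Q'$ holds. In that case the matrices commute if and only if the other two rays are orthogonal.
\end{proof}

\begin{lemma}\label{lemma-count}
The number of common neighbours in ${\mathcal N}(X)$ of two distinct elements of ${\mathcal N}(X)$ is
\begin{enumerate}
\item[{\rm (1)}] $0$ or $2$ if they are not aligned;
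\item[{\rm (2)}] $1$ or infinite if they lie in one row, or if $k\ge 3$ and they lie in one column.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the elements be $X(P,Q)$ and $X(P',Q')$; we apply Lemma \ref{lemma-table}.

(1). The only elements aligned with both are $X(P,Q')$ and $X(P',Q)$.
Each of these is a common neighbour if and only if $P\perp P'$ and $Q\perp Q'$.

(2). If $P=P'$, the common neighbours are the $X(P,R)$, where $R$ is a ray of $X^{\perp}\ominus(Q+Q')$.
This space is non-zero because $\dim X^{\perp}\ge 3$, so it has one ray or infinitely many.
If $Q=Q'$ and $k\ge 3$, we use $X\ominus(P+P')$ in the same way.
\end{proof}

\subsection{Paths}
We need connectedness of the graph in the following form; the argument is standard (cf.\ \cite{PPZ,PT}).

\begin{lemma}\label{lemma-path}
Any two vertices $X,Y$ of $\Gamma^{\perp}_{k}(H)$ are joined by a path all of whose vertices contain $X\cap Y$.
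\end{lemma}

\begin{proof}
Extend a basis of $X\cap Y$ to bases of $X$ and of $Y$, and exchange the additional vectors one at a time.
This leads from $X$ to $Y$ through $k$-dimensional subspaces containing $X\cap Y$,
any two consecutive ones $Z,Z'$ being adjacent.
Between $Z$ and $Z'$ insert their common neighbour $(Z\cap Z')\oplus R$, where $R$ is a ray orthogonal to $Z+Z'$.
\end{proof}

\section{The action on rays and proof of Theorem \ref{theorem-main}}

Let $f$ be an automorphism of $\Gamma^{\perp}_{k}(H)$.
For each vertex $X$ it restricts to an isomorphism between the graphs induced on
${\mathcal N}(X)$ and ${\mathcal N}(f(X))$.
We call $f$ {\it row preserving} if, for every $X$, it maps each row of ${\mathcal N}(X)$
onto a row of ${\mathcal N}(f(X))$.
The rows partition the table, so $f^{-1}$ is then row preserving too.

\begin{lemma}\label{lemma-rows}
Either $f$ is row preserving, or $\dim H=2k$ and the automorphism $X\mapsto f(X)^{\perp}$ is row preserving.
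\end{lemma}

\begin{proof}
Suppose first that $\dim H>2k$.
By Lemma \ref{lemma-count}, the image of a row consists of mutually aligned elements,
so it lies in a row or in a column.
By Lemma \ref{lemma-table}, every row contains $k+1$ mutually ortho-adjacent elements and no column does.
Thus $f$ maps rows into rows. So does $f^{-1}$, and hence $f$ is row preserving.

Now let $\dim H=2k$, so that $k\ge 3$.
By Lemma \ref{lemma-count}, both $f$ and $f^{-1}$ preserve alignment.
Therefore the image of a row is a row or a column.
Distinct rows are disjoint, whereas every row meets every column.
So at each vertex either all rows go to rows or all rows go to columns.

Let $X\sim Y$ and put $Z=(X\cap Y)\oplus R$, where $R$ is a ray orthogonal to $X+Y$.
Then $Y,Z$ are distinct elements of a row of ${\mathcal N}(X)$,
and $X,Z$ are distinct elements of a row of ${\mathcal N}(Y)$.
By \eqref{eq-row}, rows go to rows at $X$ if and only if
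$$f(X)\cap f(Y)\subset f(Z),$$
and the condition at $Y$ is the same.
Since the graph is connected, rows go to rows at all vertices or go to columns at all vertices.
In the latter case we compose $f$ with the orthocomplementary map, which interchanges rows and columns:
$X(P,Q)^{\perp}=X^{\perp}(Q,P)$.
\end{proof}

It remains to show that a row preserving $f$ is induced by a unitary or anti-unitary operator.
The action of such an $f$ on the rows of ${\mathcal N}(X)$ is a bijection
$g_X:{\mathcal G}_{1}(X)\to{\mathcal G}_{1}(f(X))$, given by
\begin{equation}\label{eq-g}
g_X(X\ominus Y)=f(X)\ominus f(Y),\qquad Y\in{\mathcal N}(X).
\end{equation}

\begin{lemma}\label{lemma-glue}
If $f$ is row preserving, then
\begin{enumerate}
\item[{\rm (1)}] each $g_X$ sends orthogonal rays to orthogonal rays;
\item[{\rm (2)}] $g_X(P)=g_{X'}(P)$ for all vertices $X,X'$ and every ray $P\subset X\cap X'$.
\end{enumerate}
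\end{lemma}

\begin{proof}
Take two ortho-adjacent elements of one column.
They lie in different rows, so their images are ortho-adjacent and lie in different rows.
By Lemma \ref{lemma-table},
\begin{enumerate}
\item[$(*)$] the images have orthogonal row indices and equal column indices.
\end{enumerate}

(1). For orthogonal rays $P,P'\subset X$, apply $(*)$ to $X(P,Q)$ and $X(P',Q)$, where $Q$ is any ray of $X^{\perp}$.

(2). By Lemma \ref{lemma-path}, we may assume that $X\sim X'$. Then
$$X=T\oplus P\oplus R,\qquad X'=T\oplus P\oplus R',$$
where $T=(X\cap X')\ominus P$ and $R,R'$ are orthogonal rays.
The vertex $Y=T\oplus R\oplus R'$ is a neighbour of both, and $X\ominus Y=P=X'\ominus Y$.
So $X,X'$ are ortho-adjacent elements of one column of ${\mathcal N}(Y)$.
By $(*)$, their images have the same column index in ${\mathcal N}(f(Y))$, that is,
\[
g_X(P)=f(X)\ominus f(Y)=f(X')\ominus f(Y)=g_{X'}(P).\qedhere
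\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
By Lemma \ref{lemma-rows}, we may assume that $f$ is row preserving.
Any two rays lie in a common vertex, so by Lemma \ref{lemma-glue} the maps $g_X$ are the restrictions of
a single transformation $g$ of ${\mathcal G}_{1}(H)$, which sends orthogonal rays to orthogonal rays.
The same construction applied to $f^{-1}$ gives another such transformation,
and by \eqref{eq-g} it is the inverse of $g$.
By Theorem \ref{theorem-U}, $g$ is induced by a unitary or anti-unitary operator $U$.
Since $g$ maps the rays of $X$ onto the rays of $f(X)$, we have $f(X)=U(X)$ for every vertex $X$.
\end{proof}

\begin{rem}{\rm
The table also shortens the two stages of the original proof that precede and follow Chow's theorem.
Adjacent $X,Y$ lie in one row of ${\mathcal N}((X\cap Y)\oplus R)$ for any ray $R\perp X+Y$.
By Lemma \ref{lemma-count}, their images are aligned, and hence adjacent.
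Next, suppose that $f$ is induced by a semi-linear bijection $L$, and let $Q$ be a ray orthogonal to a vertex $X$.
Each $L(X(P,Q))$ is a neighbour of $L(X)$ inside $L(X\oplus Q)$,
so it contains the ray $L(X\oplus Q)\ominus L(X)$.
The intersection of these subspaces over all $P$ is $L(Q)$.
Hence $L(Q)\perp L(X)$, and $L$ preserves orthogonality.
}\end{rem}

\section{Ortho-Grassmann graphs of subspaces with infinite dimension and codimension}

Let $H$ be infinite-dimensional.
The vertices of the graph $\Gamma^{\perp}_{\infty}(H)$ are the closed subspaces of infinite dimension and codimension,
and $X\sim Y$ still means that $X=S\oplus P$ and $Y=S\oplus Q$ for orthogonal rays $P,Q$.
This graph is not connected, and our argument applies to each component separately.

\begin{theorem}[Pankov, Tyc \cite{PT}]
For every automorphism $f$ of $\Gamma^{\perp}_{\infty}(H)$ and every connected component ${\mathcal C}$
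there is a unitary or anti-unitary operator $U$ on $H$ such that
$f(X)=U(X)$ for all $X\in{\mathcal C}$ or $f(X)=U(X)^{\perp}$ for all $X\in{\mathcal C}$.
\end{theorem}

\begin{proof}
Now $X\sim Y$ if and only if $\pi_X,\pi_Y$ commute and their difference has rank $2$ and trace $0$.
The trace condition is automatic in the proof of Lemma \ref{lemma-table}.
So Lemmas \ref{lemma-table} and \ref{lemma-count} remain valid, the latter for both rows and columns.

If $X,Y$ are joined by a path, then $X\cap Y$ has the same finite codimension in $X$ and in $Y$.
Conversely, under this condition the construction in Lemma \ref{lemma-path} gives a path
whose vertices contain $X\cap Y$.
Every $2$-dimensional subspace $M$ lies in an element of ${\mathcal C}$:
take $X\in{\mathcal C}$ and a closed subspace $S\subset X\ominus M$ of codimension $2$ in $X$;
then $S\oplus M\in{\mathcal C}$.
With these facts, the arguments of Section 4 for the case $\dim H=2k$ apply without change to
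the isomorphism $f:{\mathcal C}\to f({\mathcal C})$ and its inverse.
\end{proof}

\end{document}
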